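\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Cellular mapping cones from linear projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dochtermann and Mohammadi, and independently Goodarzi, showed that the mapping cone resolution of a monomial ideal with linear quotients and a regular decomposition function is supported on a regular CW-complex. We give a short proof of this theorem. An explicit linear map takes each cell homeomorphically onto a standard simplex, and the boundary and orientation of the cell can be read off from that map. The argument uses neither shellability nor PL topology, and it yields the Herzog--Takayama formula for the differential along the way.
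\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a monomial ideal in the polynomial ring $R=k[x_1,\dots,x_n]$ over a field $k$. If $I$ has \emph{linear quotients}, then $R/I$ can be resolved by a sequence of mapping cones, each of which adds a Koszul complex. Herzog and Takayama \cite{HT} computed the resulting differential when the \emph{decomposition function} of $I$ is \emph{regular}. Their formula applies to stable, squarefree stable and matroidal ideals, and it extends that of Eliahou and Kervaire \cite{EK}.

\medskip

A resolution is \emph{cellular}, in the sense of Bayer and Sturmfels \cite{BS}, if it is the chain complex of a cell complex labeled by monomials. Batzies and Welker \cite{BW} obtained minimal cellular resolutions for all ideals with linear quotients, but their CW-complexes need not be regular. For stable ideals, regular CW-complexes were found by Mermin \cite{Mermin} and by Clark \cite{Clark}. The extension to the setting of \cite{HT} is due to Dochtermann and Mohammadi \cite[Theorem 1.1]{DM} and, independently, to Goodarzi \cite{Goodarzi}. It is the result that we reprove here.

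\begin{Theorem}[Theorem \ref{thm:main}]
Let $I$ be a monomial ideal that has linear quotients, with regular decomposition function, for some ordering of its minimal generators. Then a regular CW-complex supports the minimal iterated mapping cone resolution of $R/I$, with the basis and differential given by Herzog and Takayama.
\end{Theorem}

In both earlier proofs a cell is a union of simplices, and the main difficulty is to show that this union is a ball. Dochtermann and Mohammadi sort the simplices into degenerate and nondegenerate ones, and their facets into interior and exterior ones. They compute the boundary case by case, and conclude by shellability and a theorem of Danaraj and Klee \cite{DK}. Goodarzi attaches a convex geometry to each cell and obtains PL-balls from results of Billera, Hsiao and Provan \cite{BHP} on meet-distributive lattices. He then proves exactness by showing that the hypotheses pass to the subideals generated below a given multidegree.

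\medskip

We keep the same cells and write down a homeomorphism from each of them to a simplex. For a cell belonging to the generator $m$, it is the linear map that sends $m$ to the origin, and sends any other generator $v$ to the barycenter of the variables dividing $\lcm(v,m)/m$. One short induction shows that this map is bijective. The facets of the simplex then give the boundary of the cell, and the signs are forced by $\partial^2=0$. Beyond the Koszul complex and the mapping cone, we use only textbook facts on incidence numbers. In particular we do not assume the theorem of Herzog and Takayama, and we do not require the generators to be ordered by degree.

\medskip

The induction itself is a familiar one. It is the recursion behind pulling triangulations (see \cite{Stanley}), and essentially the same step appears in the proof of \cite[Theorem 2.1]{BHP}, which realizes the order complex of a meet-distributive lattice by stellar subdivisions of a simplex. Our contribution is to run it directly on the monomials. This removes the lattice theory and produces a single map from which the rest of the theorem follows.

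\medskip

Section \ref{sec:prelim} collects the definitions, and Section \ref{sec:cells} contains the proof. In Section \ref{sec:more} we note that it also covers some decomposition functions that are not regular.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear quotients and the mapping cone}

Let $G(I)=(m_1,\dots,m_r)$ be the ordered list of minimal monomial generators of a proper nonzero monomial ideal $I$. Put $I_j=\langle m_1,\dots,m_j\rangle$ and $I_0=0$. For $S\subseteq[n]$ we write $x_S=\prod_{t\in S}x_t$, and we abbreviate $S\setminus\{t\}$ to $S\setminus t$.

\begin{Definition}
The ideal $I$ has \emph{linear quotients} if for each $j$ there is a subset $\set(m_j)\subseteq[n]$ with
\[
I_{j-1}:m_j=\langle x_t : t\in\set(m_j)\rangle .
\]
Its \emph{decomposition function} $b$ sends a monomial $w\in I$ to the first generator that divides $w$. It is \emph{regular} if $\set(b(x_tm))\subseteq\set(m)$ for all $m\in G(I)$ and $t\in\set(m)$.
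\end{Definition}

From now on $I$ has linear quotients. For a generator $m$ and a monomial $c$ we have
\begin{equation}\label{eq:fix}
b(cm)=m\quad\Longleftrightarrow\quad\text{no $x_t$ with $t\in\set(m)$ divides $c$},
\end{equation}
since for $m=m_j$ both sides say that $c\notin I_{j-1}:m_j$. Regularity will enter only through the next lemma, whose proof follows that of \cite[Lemma 1.11]{HT}.

\begin{Lemma}\label{lem:regular}
Suppose $b$ is regular. Let $w\in I$ be a monomial and let $v=b(w)$. Then $b(x_Sw)=b(x_{S\cap\set(v)}\,v)$ for all $S\subseteq[n]$.
\end{Lemma}

\begin{proof}
Let $t\in[n]$ and $v'=b(x_tv)$, and write $w=cv$ and $x_tv=c'v'$. We have $\set(v')\subseteq\set(v)$, by regularity if $t\in\set(v)$ and because $v'=v$ otherwise. By \eqref{eq:fix}, neither $c$ nor $c'$ involves a variable indexed by $\set(v')$. Hence $b(x_tw)=b(cc'v')=v'=b(x_tb(w))$.

This holds for every monomial $w\in I$. So $b(x_Sw)$ is obtained from $v$ by applying the maps $u\mapsto b(x_tu)$, for $t\in S$, in any order. Apply those with $t\notin\set(v)$ first. They fix $v$, and the others then give $b(x_{S\cap\set(v)}\,v)$.
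\end{proof}

We now recall the resolution $F$ of \cite[Theorem 1.12]{HT}. Here $F_0=R$, and $F_{p+1}$ is free on the symbols $(m;\alpha)$ with $m\in G(I)$, $\alpha\subseteq\set(m)$ and $|\alpha|=p$. The differential is given by $d(m;\emptyset)=m$ and, for $\alpha\ne\emptyset$,
\begin{equation}\label{eq:HT}
d(m;\alpha)=\sum_{t\in\alpha}\eps(\alpha,t)\left(\frac{x_tm}{b(x_tm)}\,\big(b(x_tm);\alpha\setminus t\big)-x_t\,(m;\alpha\setminus t)\right).
\end{equation}
In this formula $\eps(\alpha,t)=(-1)^{|\{s\in\alpha\,:\,s<t\}|}$, and $(v;\beta)$ is read as zero if $\beta\not\subseteq\set(v)$. We take \eqref{eq:HT} only as the definition of $d$. That $F$ is a complex and a minimal resolution will be part of the conclusion.

\subsection{Regular CW-complexes}

A finite \emph{regular CW-complex} is a Hausdorff space $X$ with a finite family of subspaces, called \emph{cells}, each homeomorphic to a closed ball. The interiors of these balls must partition $X$, and the boundary of each must be a union of cells of smaller dimension. A \emph{facet} of a cell is a cell of codimension one in it.

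Once the cells are oriented, the cellular boundary of a cell $E$ is $\partial E=\sum[E:E']\,E'$, summed over its facets $E'$. We use the following standard fact \cite[Chapter IX, \S\S6--7]{Massey}. A facet $E'$ of a facet of $E$ lies in exactly two facets $E_1,E_2$ of $E$, and so $\partial^2=0$ gives
\begin{equation}\label{eq:diamond}
[E:E_1][E_1:E']+[E:E_2][E_2:E']=0 .
\end{equation}

Suppose the vertices of $X$ are the generators of $I$. The \emph{label} $\ell(E)$ of a cell is the least common multiple of its vertices. The \emph{labeled chain complex} of $X$ has $R$ in degree $0$ and the free module on the $p$-cells in degree $p+1$. Its differential sends a vertex to its label, and any other cell $E$ to $\sum[E:E']\frac{\ell(E)}{\ell(E')}E'$. We say that $X$ \emph{supports} $F$ if a bijection between cells and symbols identifies this complex with $F$.

\section{The cellular Herzog--Takayama resolution}\label{sec:cells}

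In this section $I$ has linear quotients and $b$ is regular.

\subsection{Construction of the cells}

We work in the real vector space with basis $G(I)$, and write $y_v$ for the coordinate of a point $y$ at the generator $v$. For $m\in G(I)$ and $\alpha\subseteq\set(m)$ define
\[
U(m,\alpha)=\bigcup_{S_0\subseteq\dots\subseteq S_q\subseteq\alpha}\conv\{b(x_{S_0}m),\dots,b(x_{S_q}m)\},
\]
where the union is over all chains of subsets of $\alpha$. These are the cells of \cite{Mermin,DM,Goodarzi}, with their vertices placed at basis vectors. We compare $U(m,\alpha)$ with the simplex
\[
\Delta_\alpha=\conv\big(\{0\}\cup\{e_t:t\in\alpha\}\big)\subset\RR^n .
\]

\begin{Definition}
Fix $m\in G(I)$. For a generator $v\neq m$, let $D(v)$ be the set of all $t$ such that $x_t$ has a larger exponent in $v$ than in $m$. It is nonempty because $v$ does not divide $m$. Let $\pi_m$ be the linear map to $\RR^n$ given by
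\[
\pi_m(m)=0,\qquad \pi_m(v)=\frac{1}{|D(v)|}\sum_{t\in D(v)}e_t\quad\text{for } v\neq m .
\]
\end{Definition}

\begin{Lemma}\label{lem:ball}
For every $\alpha\subseteq\set(m)$, the map $\pi_m$ restricts to a homeomorphism from $U(m,\alpha)$ onto $\Delta_\alpha$.
\end{Lemma}

\begin{proof}
By compactness it is enough to show that we get a bijection. We use induction on $|\alpha|$, the case $\alpha=\emptyset$ being clear. For $\alpha\ne\emptyset$ let $v=b(x_\alpha m)$, so that $v\ne m$ by \eqref{eq:fix}. Put $D=D(v)\subseteq\alpha$ and
\[
U'=\bigcup_{t\in D}U(m,\alpha\setminus t),\qquad \Delta'=\bigcup_{t\in D}\Delta_{\alpha\setminus t}.
\]

If $D\subseteq S\subseteq\alpha$, then $v$ divides $x_Sm$, which divides $x_\alpha m$, and hence $b(x_Sm)=v$. So in a chain of subsets of $\alpha$, the members containing $D$ all give the point $v$. The other members, being nested, all miss a common $t\in D$. Conversely, $\alpha$ can be appended to any chain of subsets of $\alpha\setminus t$. Thus $U(m,\alpha)$ is the union of the segments from $v$ to the points of $U'$.

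The set $\Delta'$ is the union of those facets of $\Delta_\alpha$ that do not contain the point $\pi_m(v)\in\Delta_\alpha$. Thus $\Delta_\alpha$ is the union of the segments from $\pi_m(v)$ to the points of $\Delta'$, and two such segments meet only in $\pi_m(v)$.

Since $\pi_m$ is linear, it remains to show that it maps $U'$ bijectively onto $\Delta'$. By induction the image of $U'$ is $\Delta'$. Suppose $y\in U(m,\alpha\setminus s)$ and $y'\in U(m,\alpha\setminus t)$ have the same image. This image lies in $\Delta_{\alpha\setminus\{s,t\}}$, so it is also the image of some $y''\in U(m,\alpha\setminus\{s,t\})$. Now $y''$ lies in both $U(m,\alpha\setminus s)$ and $U(m,\alpha\setminus t)$, and $\pi_m$ is injective on each of these. Hence $y=y''=y'$.
\end{proof}

\begin{Lemma}\label{lem:boundary}
Every interior point $y$ of the ball $U(m,\alpha)$ has $y_m>0$. The boundary of this ball is the union, over $t\in\alpha$, of the sets
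\[
U(m,\alpha\setminus t)\qquad\text{and}\qquad U\big(b(x_tm),\,(\alpha\setminus t)\cap\set(b(x_tm))\big).
\]
\end{Lemma}

\begin{proof}
We pull back the facets of $\Delta_\alpha$ along $\pi_m$. By Lemma \ref{lem:ball}, the facet $\Delta_{\alpha\setminus t}$ gives $U(m,\alpha\setminus t)$. The coordinates of $\pi_m(y)$ sum to $1-y_m$, so the remaining facet $\conv\{e_t:t\in\alpha\}$ gives the points with $y_m=0$.

By \eqref{eq:fix}, these points make up the simplices whose chains have $S_0\neq\emptyset$. Such chains are those of the form $S_i=T_i\cup\{t\}$, with $t\in\alpha$ and $T_0\subseteq\dots\subseteq T_q\subseteq\alpha\setminus t$. Fix $t$ and put $v=b(x_tm)$. Lemma \ref{lem:regular} with $w=x_tm$ gives $b(x_{S_i}m)=b(x_{T_i\cap\set(v)}\,v)$. So the simplices belonging to $t$ have union $U(v,(\alpha\setminus t)\cap\set(v))$.
\end{proof}

\begin{Corollary}\label{cor:CW}
The sets $U(m,\alpha)$ are distinct, and they are the cells of a regular CW-complex $X_I$. The cell $U(m,\alpha)$ has dimension $|\alpha|$ and label $x_\alpha m$. Its facets are the cells $U(m,\alpha\setminus t)$ for $t\in\alpha$, and the cells $U(b(x_tm),\alpha\setminus t)$ for those $t\in\alpha$ with $\alpha\setminus t\subseteq\set(b(x_tm))$.
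\end{Corollary}

\begin{proof}
Let $X_I$ be the union of all the $U(m,\alpha)$. By Lemmas \ref{lem:ball} and \ref{lem:boundary}, each is a ball of dimension $|\alpha|$ whose boundary is a union of such balls of smaller dimension. By induction on dimension, the interiors cover $X_I$.

No generator $b(x_Sm)$ comes after $m$ in the ordering. So an interior point $y$ of $U(m,\alpha)$ determines $m$, as the last generator at which $y$ has a nonzero coordinate. It then determines $\alpha$, as the support of $\pi_m(y)$. Hence the interiors are disjoint.

The facets are the cells of dimension $|\alpha|-1$ listed in Lemma \ref{lem:boundary}. Finally, the vertices $b(x_Sm)$ all divide $x_\alpha m$, and $\lcm(m,b(x_tm))=x_tm$ for $t\in\alpha$. So the label is $x_\alpha m$.
\end{proof}

\begin{Example}\label{ex:cell}
Consider the ideal $\langle x_1x_2,x_1x_3,x_1x_5,x_2x_3,x_2x_5,x_3x_5,x_4x_5\rangle$ from \cite{DM}, and let $m=x_4x_5$. Then $\set(m)=\{1,2,3\}$, and $\pi_m$ maps $U(m,\set(m))$ onto a tetrahedron. The three facets through the origin are cells. The fourth is subdivided into the three cells shown in Figure \ref{fig:cell}. The point $v$ in the proof of Lemma \ref{lem:ball} is $x_1x_2$.
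\end{Example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\coordinate (A) at (0,0);
\coordinate (B) at (5,0);
\coordinate (C) at (2.5,4);
\coordinate (AB) at (2.5,0);
\coordinate (AC) at (1.25,2);
\coordinate (BC) at (3.75,2);
\fill[gray!20] (AB)--(BC)--(C)--(AC)--cycle;
\draw[thick] (A)--(B)--(C)--cycle;
\draw[thick] (AC)--(AB)--(BC);
\draw[dashed] (AB)--(C);
\foreach \p in {A,B,C,AB,AC,BC} \fill (\p) circle (2.2pt);
\node[below left] at (A) {$x_1x_5$};
\node[below right] at (B) {$x_2x_5$};
\node[above] at (C) {$x_3x_5$};
\node[below] at (AB) {$x_1x_2$};
\node[left] at (AC) {$x_1x_3$};
\node[right] at (BC) {$x_2x_3$};
\end{tikzpicture}
\caption{The facet $\conv\{e_1,e_2,e_3\}$ in Example \ref{ex:cell}. The shaded cell is the image of $U(x_3x_5,\{1,2\})$, a union of two simplices.}
\label{fig:cell}
\end{figure}

\subsection{Orientation of the cells}

For $\alpha=\{t_1<\dots<t_p\}$, orient $\Delta_\alpha$ by the vertex order $(0,e_{t_1},\dots,e_{t_p})$, and transport this orientation to $U(m,\alpha)$ by $\pi_m$. In the next formula $U(v,\beta)$ is read as zero if $\beta\not\subseteq\set(v)$.

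\begin{Lemma}\label{lem:signs}
The cellular boundary map of $X_I$ is
\[
\partial U(m,\alpha)=\sum_{t\in\alpha}\eps(\alpha,t)\Big(U(b(x_tm),\alpha\setminus t)-U(m,\alpha\setminus t)\Big).
\]
\end{Lemma}

\begin{proof}
The same map $\pi_m$ orients $U(m,\alpha)$ and $U(m,\alpha\setminus t)$. So their incidence number is that of $\Delta_\alpha$ and $\Delta_{\alpha\setminus t}$, namely $-\eps(\alpha,t)$.

By Corollary \ref{cor:CW}, any other facet is of the form $U(v,\alpha\setminus t)$ with $v=b(x_tm)$. We show by induction on $|\alpha|$ that its incidence number $\eta$ equals $\eps(\alpha,t)$. If $\alpha=\{t\}$, then $U(m,\alpha)$ is an edge directed from $m$ to $v$, and $\eta=1$. Otherwise choose $s\in\alpha\setminus t$. The cell $U(v,\alpha\setminus\{s,t\})$ is a facet of both $U(v,\alpha\setminus t)$ and $U(m,\alpha\setminus s)$, so \eqref{eq:diamond} and induction give
\[
-\eta\,\eps(\alpha\setminus t,s)-\eps(\alpha,s)\,\eps(\alpha\setminus s,t)=0 .
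\]
Since $\eps(\alpha,s)\,\eps(\alpha\setminus s,t)=-\eps(\alpha,t)\,\eps(\alpha\setminus t,s)$, we get $\eta=\eps(\alpha,t)$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $I$ have linear quotients with respect to $(m_1,\dots,m_r)$, with regular decomposition function. Then $F$, with the differential \eqref{eq:HT}, is a minimal free resolution of $R/I$ obtained as an iterated mapping cone, and it is supported on the regular CW-complex $X_I$.
\end{Theorem}

\begin{proof}
Identify $U(m,\alpha)$ with $(m;\alpha)$. Inserting the labels from Corollary \ref{cor:CW} into Lemma \ref{lem:signs} gives exactly \eqref{eq:HT}. So $F$ is the labeled chain complex of $X_I$, and in particular $d^2=0$.

The remaining assertions, which are those of \cite{HT}, now follow formally. Let $F^{(j)}$ be the subcomplex spanned by $F_0$ and the symbols $(m_i;\alpha)$ with $i\le j$. Identify the symbols $(m_j;\alpha)$ with the standard basis of the Koszul complex $K$ on the variables $x_t$, $t\in\set(m_j)$, which resolves $R/(I_{j-1}:m_j)$. On these symbols $d=\psi-d_K$, where $\psi$ takes values in $F^{(j-1)}$ and $\psi(1)=m_j$. From $d^2=0$ we get $d\psi=\psi d_K$. Thus $F^{(j)}$ is the mapping cone of the chain map $\psi\colon K\to F^{(j-1)}$. Starting from $F^{(0)}=R$, induction and the exact sequences
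\[
0\longrightarrow R/(I_{j-1}:m_j)\xrightarrow{\ m_j\ }R/I_{j-1}\longrightarrow R/I_j\longrightarrow0
\]
show that $F^{(j)}$ resolves $R/I_j$. Finally, $x_tm$ is never a minimal generator, so no coefficient in \eqref{eq:HT} is a unit. Hence $F=F^{(r)}$ is minimal.
\end{proof}

\begin{Remark}
The cells $U(m_j,\alpha)$, for fixed $j$, fill out one simplex with apex $m_j$. Its base is embedded in the union of the earlier cells by $\pi_{m_j}^{-1}$. So each step is the topological mapping cone of an explicit embedding of a simplex, which is the picture that motivates both \cite{DM} and \cite{Goodarzi}.
\end{Remark}

\section{Other decomposition functions}\label{sec:more}

Regularity was used only once in Section \ref{sec:cells}, when Lemma \ref{lem:regular} was applied in the proof of Lemma \ref{lem:boundary}. The same proof therefore gives the following.

\begin{Corollary}\label{cor:weak}
Let $I$ have linear quotients. Suppose that
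\begin{equation}\label{eq:weak}
b(x_Tx_tm)=b(x_{T\cap\set(v)}\,v),\qquad\text{where } v=b(x_tm),
\end{equation}
for all $m\in G(I)$, $t\in\set(m)$ and $T\subseteq\set(m)\setminus t$. Then the conclusion of Theorem \ref{thm:main} holds. \qed
\end{Corollary}

\begin{Example}
Herzog and Takayama \cite[Section 1]{HT} observe that the decomposition function of $\langle x_1x_3,x_2x_3,x_1x_5,x_3x_4,x_4x_5\rangle$ is not regular. In the given order, the generators have sets $\emptyset$, $\{1\}$, $\{3\}$, $\{1,2\}$, $\{1,3\}$. Condition \eqref{eq:weak} is automatic for $T=\emptyset$. This leaves four cases, two for each of $m=x_3x_4$ and $m=x_4x_5$, and in all four both sides equal $x_1x_3$. So Corollary \ref{cor:weak} applies, and \eqref{eq:weak} is strictly weaker than regularity.
\end{Example}

\end{document}
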